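\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lieb--Thirring Inequalities via Bessel's Inequality]{Lieb--Thirring Inequalities for Jacobi Matrices with Gaps via Bessel's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lieb--Thirring bounds of Christiansen and Zinchenko for trace class and Schatten class perturbations of Jacobi matrices with finitely or infinitely many gaps. The hypotheses are unchanged and the constants are at least as good. The eigenvalues in a gap are counted directly, using one inner product and Bessel's inequality.
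\end{abstract}

\maketitle

\section{Introduction}

For a self-adjoint operator $A$ and $p>0$, the sum
\[
S^p(A)=\sum_{\la\in\si_d(A)}\dist\bigl(\la,\si_{ess}(A)\bigr)^p,
\]
taken with multiplicity, measures how far the discrete spectrum lies from the essential spectrum. Lieb and Thirring \cite{LT76} bounded $S^p(-\Delta+V)$ by a multiple of $\int_{\R^d}|V|^{p+d/2}$. In dimension one their result covers $p>1/2$, and Weidl \cite{We96} added the endpoint $p=1/2$.

Our subject is the corresponding problem for Jacobi matrices on $\ell^2(\Z)$,
\[
(Jf)(n)=a_{n-1}f(n-1)+b_nf(n)+a_nf(n+1),
\]
where $a_n>0$ and $b_n\in\R$ are bounded. We write $J=J'+\de J$, where $J'$ is a background Jacobi matrix and $\de J$ has entries $\de a_n$, $\de b_n$.

The free background was treated by Hundertmark and Simon \cite{HS02}. For trace class perturbations, periodic and finite gap backgrounds were handled in \cite{DKS10,HS08,FS11}. Christiansen and Zinchenko \cite{CZ} then allowed infinitely many gaps and Schatten class perturbations. Assuming square root bounds on the spectral measures of $J'$, they proved
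\begin{align}
S^p(J)&\le L\sum_{n\in\Z}\bigl(4|\de a_n|+|\de b_n|\bigr), && 1/2<p<1, \label{I1}\\
S^{p-1/2}(J)&\le L\sum_{n\in\Z}\bigl(4|\de a_n|^p+|\de b_n|^p\bigr), && p>1, \label{I2}
\end{align}
with explicit constants $L$ depending on $p$ and $J'$. These are the two main results of \cite{CZ}. The companion paper \cite{CZ2} obtains slightly weaker bounds for complex perturbations of finite gap matrices by means of perturbation determinants.

The proof in \cite{CZ} rests on a Birman--Schwinger bound in gaps for perturbations of indefinite sign \cite[Theorem 1.4]{FS11}. That bound is established either by following eigenvalues as the perturbation is switched on, together with a finite-dimensional approximation, or through the index of a pair of projections \cite{FS11,Pu09}. It is then combined with a trace norm estimate for the Birman--Schwinger operator. For \eqref{I2} one also needs the monotonicity of eigenvalue crossing numbers and their stability under truncation.

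We replace all of these steps by Theorem \ref{count}, whose proof uses only the spectral theorem and the Cauchy--Schwarz and Bessel inequalities. The idea is to split a vector $\psi$ from a spectral subspace of $J$ into its parts $\psi_\pm$ above and below the gap of $J'$, and to pair $(J-c)\psi$ with $\psi_+-\psi_-$, where $c$ is a point of the gap. This turns $J'-c$ into the positive operator $|J'-c|$ and removes the terms of $\de J$ that couple $\psi_+$ to $\psi_-$. Bessel's inequality then bounds the dimension of the subspace. In Section \ref{sec3}, each of \eqref{I1} and \eqref{I2} follows by one integration. We recover the constant of \cite{CZ} in \eqref{I1} and divide it by $p$ in \eqref{I2}.

The ingredients have a history. The cancellation of off-diagonal blocks is familiar from the Davis--Kahan $\tan2\Theta$ theorem and its descendants \cite{DK70,GKMV13}, and the same splitting underlies minimax principles in gaps \cite{GS99}. Bessel's inequality was used for eigenvalue bounds by Li and Yau \cite{LY83}, and orthonormalizing with respect to the unperturbed energy appears in Frank's proof of the CLR bound \cite{Fr14}. The diagonal bound \eqref{form} on $\de J$ comes from \cite{HS02}. Shifting the energy and integrating the counting function goes back to \cite{LT76}, and we do it as in \cite{CZ}. Inequalities like Theorem \ref{count} can also be extracted from \cite[Theorem 1.4]{FS11} by taking traces, so our contribution is the direct proof.

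The rest of the paper is not needed for \eqref{I1} and \eqref{I2}. It shortens the verification of their hypotheses. Theorem \ref{refl} gives the estimate of \cite{CZ} for reflectionless measures with a smaller constant and without assuming absolute continuity. Section \ref{sec4} treats the infinite band sets and Cantor sets of \cite{CZ} by a single lemma.

\section{Eigenvalue Counting Estimates}\label{sec2}

Let $\E=\si(J')$, and let $\rho_n$ be the spectral measure of $J'$ for the basis vector $\de_n$. We write $N(J\in I)$ for the rank of the spectral projection of $J$ for a set $I$. With $(c)_\pm=\max\{\pm c,0\}$, put
\[
d_n^\pm=(\de b_n)_\pm+|\de a_{n-1}|+|\de a_n|.
\]
Since $2|f(n)f(n+1)|\le|f(n)|^2+|f(n+1)|^2$, every $f\in\ell^2(\Z)$ and $r\ge0$ satisfy
\begin{equation}\label{form}
\pm\langle f,\de J f\rangle\le\sum_n d_n^\pm|f(n)|^2\le r\|f\|^2+\sum_n(d_n^\pm-r)_+|f(n)|^2 .
\end{equation}

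\begin{theorem}\label{count}
Let $[x,y]$ be a compact interval disjoint from $\E$, and let $0\le r\le(y-x)/2$. Then
\begin{equation}\label{main}
\begin{split}
N\bigl(J\in[x+r,y-r]\bigr)\le{}&\sum_n(d_n^+-r)_+\int_{t<x}\frac{d\rho_n(t)}{x-t}\\
&+\sum_n(d_n^--r)_+\int_{t>y}\frac{d\rho_n(t)}{t-y}.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Write $[x,y]=[c-\ell,c+\ell]$. Let $P_-$ and $P_+$ be the spectral projections of $J'$ for $(-\infty,x)$ and $(y,\infty)$, so that $P_-+P_+=1$. The operator
\[
T=|J'-c|-\ell=(x-J')P_-+(J'-y)P_+
\]
is positive and has a bounded inverse.

Let $M$ be the spectral subspace of $J$ for $[x+r,y-r]$. Take $\psi\in M$ and set $\psi_\pm=P_\pm\psi$. Then $\|(J-c)\psi\|\le(\ell-r)\|\psi\|$ and $\|\psi_+-\psi_-\|=\|\psi\|$, so
\begin{align*}
(\ell-r)\|\psi\|^2&\ge\Re\bigl\langle\psi_+-\psi_-,(J-c)\psi\bigr\rangle\\
&=\langle\psi,|J'-c|\psi\rangle+\langle\psi_+,\de J\psi_+\rangle-\langle\psi_-,\de J\psi_-\rangle .
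\end{align*}
The cross terms drop out because $\langle\psi_+,\de J\psi_-\rangle-\langle\psi_-,\de J\psi_+\rangle$ is purely imaginary. Apply \eqref{form} to $\psi_+$ and $\psi_-$. The terms $r\|\psi\|^2$ cancel, leaving
\begin{equation}\label{energy}
\langle\psi,T\psi\rangle\le\sum_n(d_n^+-r)_+|\psi_-(n)|^2+\sum_n(d_n^--r)_+|\psi_+(n)|^2 .
\end{equation}

Given a finite $N\le\dim M$, choose $\varphi_1,\dots,\varphi_N\in M$ such that the vectors $T^{1/2}\varphi_j$ are orthonormal. By Bessel's inequality,
\[
\sum_{j=1}^N|(P_\pm\varphi_j)(n)|^2=\sum_{j=1}^N\bigl|\langle T^{-1/2}P_\pm\de_n,T^{1/2}\varphi_j\rangle\bigr|^2\le\|T^{-1/2}P_\pm\de_n\|^2 .
\]
For $P_-$ the right-hand side is the first integral in \eqref{main}, and for $P_+$ it is the second. Summing \eqref{energy} over $\psi=\varphi_1,\dots,\varphi_N$ therefore bounds $N$ by the right-hand side of \eqref{main}.
\end{proof}

We label the gaps as in \cite{CZ}. Put $\be_0=\min\E$ and $\al_0=\max\E$. The bounded components of $\R\setminus\E$ are the \emph{inner gaps} $(\al_k,\be_k)$, $k\ge1$. The symbol $(\al_0,\be_0)$ stands for the \emph{outer gap} $(-\infty,\be_0)\cup(\al_0,\infty)$. Let $\ell_0=\infty$ and $\ell_k=(\be_k-\al_k)/2$ for $k\geq1$. For $0<s<\ell_k$, define
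\begin{align*}
N_k(s)&=N\bigl(J\in\{\la\in(\al_k,\be_k):\dist(\la,\E)\ge s\}\bigr),\\
F_k(s)&=\sup_{n\in\Z}\ \max_{x\in\{\al_k+s,\,\be_k-s\}}\int_\E\frac{d\rho_n(t)}{|t-x|}.
\end{align*}

\begin{corollary}\label{gapcount}
For $k\ge0$ and $0\le r<s<\ell_k$,
\begin{equation}\label{Nk}
N_k(s)\le F_k(s-r)\sum_{n,\pm}(d_n^\pm-r)_+ .
\end{equation}
\end{corollary}

\begin{proof}
For $k\ge1$, take $[x,y]=[\al_k+s-r,\be_k-s+r]$ in \eqref{main}. For $k=0$, take $[-R,\be_0-s+r]$ and $[\al_0+s-r,R]$ with $R$ large, and add the results. The first interval contributes only the sum with $d_n^-$, and the second only the sum with $d_n^+$.
\end{proof}

Section \ref{sec3} uses nothing beyond this corollary. For the examples we also need to bound $F_k$ when $J'$ is reflectionless.

A probability measure $\rho$ on a compact set $\E$ is \emph{reflectionless} if $m(z)=\int(t-z)^{-1}d\rho(t)$ satisfies $\Re m(t+i0)=0$ for a.e.\ $t\in\E$. The \emph{isospectral torus} $\mathcal T_\E$ consists of the Jacobi matrices with spectrum $\E$ for which every $\rho_n$ is reflectionless. For a reflectionless measure, $\arg m(t+i0)=\pi/2$ a.e.\ on $\E$, and $m$ increases in each inner gap. The exponential Herglotz representation then gives the standard formula (see \cite{SY97})
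\begin{equation}\label{prod}
|m(z)|=\frac1{\sqrt{|z-\al_0||z-\be_0|}}\prod_{j\ge1}\frac{|z-\gamma_j|}{\sqrt{|z-\al_j||z-\be_j|}},\qquad z\notin\E,
\end{equation}
for some $\gamma_j\in[\al_j,\be_j]$.

For $x\in\R\setminus\E$, let $u_j\le v_j$ be the two distances $|x-\al_j|$ and $|x-\be_j|$. The largest value of the right-hand side of \eqref{prod} at $z=x$, over all choices of the $\gamma_j$, is
\[
W(x)=(u_0v_0)^{-1/2}\prod_{j\ge1}(v_j/u_j)^{1/2}.
\]
Put $\Lambda_0=1$ and $\Lambda_k=\min\{\be_k-\be_0,\al_0-\al_k\}/(\be_k-\al_k)$ for $k\ge1$. The next result was proved in \cite[Theorem 2.2]{CZ} for absolutely continuous measures, with $9$ in place of $6$.

\begin{theorem}\label{refl}
If $\rho$ is a reflectionless probability measure on $\E$, then
\[
\int_\E\frac{d\rho(t)}{|t-x|}\le(6+2\log\Lambda_k)\,W(x),\qquad x\in(\al_k,\be_k),\quad k\ge0.
\]
\end{theorem}

\begin{proof}
For $k=0$ the integral equals $|m(x)|\le W(x)$. Let $k\ge1$, and write $u=u_k=\dist(x,\E)$ and $v=v_k$. For $t\in\E$ we have $|t-x|\ge u$, so
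\[
\int_u^\infty\frac{dy}{(t-x)^2+y^2}\ge\frac{\pi}{4|t-x|}.
\]
Integrating against $\rho$ gives
\begin{equation}\label{vert}
\int_\E\frac{d\rho(t)}{|t-x|}\le\frac4\pi\int_u^\infty\Im m(x+iy)\,\frac{dy}y .
\end{equation}

At $z=x+iy$, the $j$th factor of the product in \eqref{prod} is at most
\[
\Bigl(\frac{v_j^2+y^2}{u_j^2+y^2}\Bigr)^{1/4}\le(v_j/u_j)^{1/2}.
\]
For $j=k$ we bound the left-hand side by $1+(v/y)^{1/2}$ instead. The factor in front of the product is at most $(u_0v_0)^{-1/2}\min\{1,(u_0/y)^{1/2}\}$. With $\theta=(u/v)^{1/2}\le1$, it follows that
\[
|m(x+iy)|\le W(x)\Bigl((u/y)^{1/2}+\theta\min\{1,(u_0/y)^{1/2}\}\Bigr).
\]
Now $u\le u_0\le2\Lambda_kv$ and $\theta(1+\log(1/\theta))\le1$. Hence the integral on the right of \eqref{vert} is at most $W(x)$ times
\[
2+\theta\bigl(2+\log(u_0/u)\bigr)\le2+\theta\bigl(2+2\log(1/\theta)+\log(2\Lambda_k)\bigr)\le4+\log(2\Lambda_k).
\]
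Since $\frac4\pi(4+\log2)<6$ and $\frac4\pi<2$, the theorem follows.
\end{proof}

\section{Abstract Lieb--Thirring Bounds}\label{sec3}

We now prove Theorems 3.1 and 3.2 of \cite{CZ}. In both, $J'$ and $J=J'+\de J$ are two-sided Jacobi matrices and $\E=\si(J')$. Both proofs insert \eqref{Nk} into the identity
\begin{equation}\label{cake}
\sum_{\la\in\si(J)\cap(\al_k,\be_k)}\dist(\la,\E)^q=\int_0^{\ell_k}qs^{q-1}N_k(s)\,ds,\qquad q>0.
\end{equation}

\begin{theorem}\label{LT1}
Let $1/2<p<1$ and $\sum_n(|\de a_n|+|\de b_n|)<\infty$. Assume that
\begin{equation}\label{H1}
\sup_{n\in\Z}\int_\E\frac{d\rho_n(t)}{|t-x|}\le
\begin{cases}
C_0\,|x-\al_0|^{-1/2}|x-\be_0|^{-1/2},&x\in(\al_0,\be_0),\\[1mm]
C_k\dist(x,\E)^{-1/2},&x\in(\al_k,\be_k),\ k\ge1,
\end{cases}
\end{equation}
with constants $C_k\geq 0$ such that $\sum_{k\ge1}C_k(\be_k-\al_k)^{p-1/2}<\infty$. Then $\si_{ess}(J)=\E$ and
\begin{equation}\label{B1}
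\sum_{\la\in\si(J)\setminus\E}\dist(\la,\E)^p\le L\sum_{n\in\Z}\bigl(4|\de a_n|+|\de b_n|\bigr),
\end{equation}
where
\[
L=\frac p{2p-1}\biggl(\frac{C_0}{(1-p)(\al_0-\be_0)^{1-p}}+2\sum_{k\ge1}C_k\Bigl(\frac{\be_k-\al_k}2\Bigr)^{p-1/2}\biggr).
\]
\end{theorem}

\begin{proof}
An isolated point of $\E$ would be both an endpoint of a gap and an atom of some $\rho_n$, which \eqref{H1} forbids. So $\si_{ess}(J')=\E$, and $\si_{ess}(J)=\E$ by Weyl's theorem.

Take $r=0$ in \eqref{Nk} and note that $\sum_{n,\pm}d_n^\pm=\sum_n(4|\de a_n|+|\de b_n|)$. By \eqref{cake}, the $k$th gap contributes at most this sum times $\int_0^{\ell_k}ps^{p-1}F_k(s)\,ds$. For $k\ge1$ the integral is at most
\[
C_k\int_0^{\ell_k}ps^{p-3/2}\,ds=\frac{2p}{2p-1}\,C_k\ell_k^{p-1/2}.
\]
For $k=0$, with $D=\al_0-\be_0$, it is at most
\[
C_0\int_0^\infty\frac{ps^{p-3/2}}{\max\{s,D\}^{1/2}}\,ds=\frac{p\,C_0D^{p-1}}{(2p-1)(1-p)}.
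\]
These numbers add up to $L$.
\end{proof}

\begin{theorem}\label{LT2}
Let $p>1$ and $\sum_n(|\de a_n|^p+|\de b_n|^p)<\infty$. Assume that
\begin{equation}\label{H2}
\sup_{n\in\Z}\int_\E\frac{d\rho_n(t)}{|t-x|}\le C_k\dist(x,\E)^{-1/2},\qquad x\in(\al_k,\be_k),\quad k\ge0,
\end{equation}
with constants $C_k\geq0$ such that $\sum_{k\ge0}C_k<\infty$. Then $\si_{ess}(J)=\E$ and
\begin{equation}\label{B2}
\sum_{\la\in\si(J)\setminus\E}\dist(\la,\E)^{p-1/2}\le L\sum_{n\in\Z}\bigl(4|\de a_n|^p+|\de b_n|^p\bigr),
\end{equation}
where
\[
L=2^{p-3/2}\,3^{p-1}\,\frac{2p-1}{p(p-1)}\sum_{k\ge0}C_k .
\]
\end{theorem}

\begin{proof}
The essential spectrum is identified as before. Take $s=2r$ in \eqref{Nk} and use $F_k(r)\le C_kr^{-1/2}$. By \eqref{cake} with $q=p-1/2$, the $k$th gap contributes at most
\[
(p-\tfrac12)\,2^{p-1/2}C_k\sum_{n,\pm}\int_0^\infty r^{p-2}(d_n^\pm-r)_+\,dr
=2^{p-3/2}\frac{2p-1}{p(p-1)}\,C_k\sum_{n,\pm}(d_n^\pm)^p .
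\]
Each $d_n^\pm$ is a sum of three terms, so convexity gives
\[
\sum_{n,\pm}(d_n^\pm)^p\le3^{p-1}\sum_n\bigl(4|\de a_n|^p+|\de b_n|^p\bigr).
\]
Summing over $k$ proves \eqref{B2}.
\end{proof}

\begin{remark}
(a) Tridiagonality entered only through \eqref{form}. Theorem \ref{count} therefore holds for any bounded self-adjoint $J'$ and $\de J$ on $\ell^2$ of a countable set, whenever $\pm\de J$ is bounded above by a diagonal matrix with entries $d_n^\pm\ge0$.

(b) If $\E$ is a finite union of nondegenerate intervals, then $v_j/u_j$ is bounded on every gap other than the $j$th. By Theorem \ref{refl}, the hypotheses of both theorems then hold uniformly for $J'\in\mathcal T_\E$.

(c) Like the proof in \cite{CZ}, ours does not reach the endpoint bound for $S^{1/2}(J)$, which is known for finite gap sets \cite{FS11}.
\end{remark}

\section{Examples}\label{sec4}

We recover the bounds of \cite[Theorems 4.2 and 4.10]{CZ} for two families of infinite gap sets. Given $\eps_k\in(0,1)$, $k\ge1$, put
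\[
h_0=\al_0-\be_0,\qquad g_k=\eps_kh_{k-1},\qquad h_k=\tfrac12(1-\eps_k)h_{k-1}.
\]
Start from $[\be_0,\al_0]$. At step $k$, remove the open middle interval of length $g_k$ either from the leftmost band only or from every band. The first rule produces the \emph{infinite band set} and the second the \emph{$\eps$-Cantor set}. The number $\nu_k$ of gaps created at step $k$ is $1$ or $2^{k-1}$, respectively, and we say that these gaps have \emph{level} $k$.

In the next proof, the two half-lines outside $[\be_0,\al_0]$ count as separate gaps of level $0$. After $j$ steps every band has length at least $h_j$, so
\begin{equation}\label{sep}
\text{distinct gaps of level at most $j$ are at least $h_j$ apart.}
\end{equation}
Below, $C$ denotes constants that depend only on $\E$.

\begin{lemma}\label{geom}
Let $\E$ be either of the two sets, and assume $\sum_k\eps_k(1+\log\nu_k)<\infty$. Then $W(x)\le C(u_0v_0)^{-1/2}$ in the outer gap, and
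\[
W(x)\le C\sqrt{\eps_k}\,\dist(x,\E)^{-1/2}
\]
in every gap of level $k\ge1$.
\end{lemma}

\begin{proof}
Let $x$ lie in a gap $G$ of level $k\ge0$, and let $\omega$ be the measure $dt/|t-x|$. Every inner gap $(\al_j,\be_j)\ne G$ has $\omega$-measure $\log(v_j/u_j)$. Call a point $t$ of a gap of level $i$, other than $G$, \emph{near} if $|t-x|<h_i/2$ and \emph{far} otherwise.

Fix $i\ge1$. On either side of $x$, the $m$th gap of level $i$ (not counting $G$) is at least $(m-1)h_i$ away from $x$, by \eqref{sep}. Its far points thus satisfy $|t-x|\ge mh_i/2$. So the far points of all inner gaps have $\omega$-measure at most
\[
K=\sum_{i\ge1}\frac{4g_i}{h_i}(1+\log\nu_i),
\]
which is finite because $g_i/h_i=2\eps_i/(1-\eps_i)\le C\eps_i$.

By \eqref{sep}, gaps of level $i\ge k$ have no near points. For $k=0$ this finishes the proof. For $k\ge1$ it shows, again by \eqref{sep}, that all near points satisfy $h_k\le|t-x|<h_0/2$. Moreover, $x-r$ and $x+r$ are never both near. Otherwise they would lie in distinct gaps, of levels $i\le j$ say, and we would have $h_j\le2r<h_j$.

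Hence the near points have $\omega$-measure at most $\log\bigl(h_0/(2h_k)\bigr)$. Those outside $[\be_0,\al_0]$ account for exactly $\log\bigl(h_0/(2u_0)\bigr)$, which leaves at most $\log(u_0/h_k)$ for the inner gaps. The ratio $v_j/u_j$ for $G$ itself is at most $g_k/\dist(x,\E)$. Since $v_0\ge h_0/2$, we conclude that
\[
W(x)^2\le\frac1{u_0v_0}\cdot\frac{e^Ku_0}{h_k}\cdot\frac{g_k}{\dist(x,\E)}\le\frac{C\eps_k}{\dist(x,\E)}.\qedhere
\]
\end{proof}

Under the assumption of Lemma \ref{geom}, Theorem \ref{refl} shows that every $J'\in\mathcal T_\E$ satisfies \eqref{H1} and \eqref{H2}. The constant for the outer gap depends only on $\E$, and an inner gap $(\al_j,\be_j)$ of level $k$ has
\begin{equation}\label{Cj}
C_j=C\sqrt{\eps_k}\,(1+\log\Lambda_j).
\end{equation}
It remains to check summability.

\subsection{Infinite Band Sets}

\begin{theorem}
Let $\E$ be an infinite band set with $\sum_k\eps_k<\infty$, and let $J'\in\mathcal T_\E$. Then \eqref{B1} holds for $1/2<p<1$. If also $\sum_k\sqrt{\eps_k}\log(1/\eps_k)<\infty$, then \eqref{B2} holds for $p>1$. In both cases $L$ depends only on $p$ and $\E$.
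\end{theorem}

\begin{proof}
The gap of level $k$ has $\Lambda_j\le h_{k-1}/g_k=1/\eps_k$. The constants \eqref{Cj} are therefore bounded, and they are summable under the extra assumption. Since $g_k\le2^{1-k}h_0$, Theorems \ref{LT1} and \ref{LT2} apply.
\end{proof}

\subsection{Cantor Sets}

\begin{theorem}
Let $\E$ be an $\eps$-Cantor set with $\eps_k=O(a^{-k})$, and let $J'\in\mathcal T_\E$. If $a\ge4$, then \eqref{B1} holds for $1/2<p<1$. If $a>4$, then \eqref{B2} holds for $p>1$. In both cases $L$ depends only on $p$ and $\E$.
\end{theorem}

\begin{proof}
Since $\prod_i(1-\eps_i)>0$, a gap of level $k$ has $\Lambda_j\le h_0/g_k\le C2^k/\eps_k$. The constants \eqref{Cj} of the $2^{k-1}$ gaps of level $k$ thus add up to $O\bigl(k(2/\sqrt a)^k\bigr)$. For $a\ge4$ this is summable against $g_k^{p-1/2}\le(2^{1-k}h_0)^{p-1/2}$, and for $a>4$ it is summable by itself. Theorems \ref{LT1} and \ref{LT2} apply.
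\end{proof}

\end{document}
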